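\documentclass{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\zz}{{\mathbb Z}}
\newcommand{\barm}{{\overline{m}}}
\newcommand{\mhat}{{\widehat{m}}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Pc}{\operatorname{Pc}}
\newcommand{\hyp}{{\mathcal H}}

\newenvironment{proof}[1][]{\begin{trivlist}\item[\hskip\labelsep
\emph{Proof#1.}]}{\hfill$\square$\end{trivlist}}

\title{Graphs of Artin groups virtually embed in Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  An Artin graph of groups has Artin groups at its vertices, and its
  edges identify subsets of their standard generating sets.  We show
  that the fundamental group of a finite Artin graph of groups
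  virtually embeds in an Artin group, answering a question of Hsu and
  Leary.  The target group and a bound for the index depend only on
  the ranks and labels of the vertex groups, and the bound is optimal
  for right-angled Artin groups.  We prove the Coxeter analogue, extend
  the embedding theorem from graphs to compact special cube complexes,
  and show that every virtual Artin group virtually embeds in a
  finitely generated Artin group.
\end{abstract}

\section{Results}
\label{results}

An {\sl Artin system} $(S,m)$ consists of a set $S$, which we allow to
be infinite, and a {\sl label} $m(s,t)\in\{2,3,\ldots,\infty\}$ for each
unordered pair of distinct elements of $S$.  Its {\sl Artin group}
$A(S)=A(S,m)$ is generated by $S$, and each pair with finite label
contributes the relation $sts\cdots=tst\cdots$, whose two sides have
length $m(s,t)$.  Adding the relations $s^2=1$ gives the {\sl Coxeter
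group} $W(S)=W(S,m)$.  A label-preserving injection of Artin systems
induces injections of Artin groups \cite{vdl} and of Coxeter groups
\cite{bourbaki}; for infinite systems this follows by taking direct
limits.  A system is {\sl right-angled} if its labels lie in
$\{2,\infty\}$.  A {\sl clique} is a subset all of whose labels are
finite, and a system has {\sl type FC} if each finite clique generates
a finite Coxeter group.

Let $\Gamma$ be a countable connected directed graph, with loops and
multiple edges allowed.  Suppose that each vertex $v$ carries a finite
Artin system $(S_v,m_v)$, and that each edge $e$ from $v$ to $w$ carries
a label-preserving bijection $\phi_e$ from a subset of $S_v$ to a subset
of $S_w$.  These data define an {\sl Artin graph of groups}, with vertex
groups $A(S_v)$ and edge identifications induced by the $\phi_e$, and
likewise a {\sl Coxeter graph of groups}.  See \cite{trees} for the
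fundamental group of a graph of groups.  A group {\sl virtually embeds}
in another if one of its finite index subgroups embeds.

When $\Gamma$ is a single loop, Hsu and Leary \cite{hl} proved that the
fundamental group virtually embeds in an Artin (resp.\ Coxeter) group
whose only new labels are $2$ and $\infty$.  They asked whether this
extends to other graphs \cite[Sec.\ 3]{hl}.  It does, and uniformly in
the graph.

\begin{theorem}\label{main}
  Let $n\geq1$, and let $L$ be a set of $q\geq1$ integers, each at
  least $2$.  There is a finite Artin system $U=U(n,L)$, with labels in
  $L\cup\{2,\infty\}$, having the following property.  Let $G$ be the
  fundamental group of any Artin (resp.\ Coxeter) graph of groups whose
  vertex systems have at most $n$ elements and have labels in
  $L\cup\{\infty\}$.  Then $G$ has a normal subgroup $K$, containing the
  vertex groups and of index dividing
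  \[
    n!\,q^{\binom n2},
  \]
  that embeds in $A(U)$ (resp.\ $W(U)$).
\end{theorem}

Suppose that $K\leq G$ contains all conjugates of the vertex groups.
Call an embedding of $K$ {\sl standard} if every $G$-conjugate of a pair
$\{s,t\}\subseteq S_v$ with finite label is sent to a conjugate of a
pair of standard generators.  The embeddings that we construct are
standard.  The next result shows that the bound in Theorem~\ref{main} is
exact for right-angled Artin groups, that for standard embeddings it is
in general optimal up to the factor $n!$, and that the passage to a
finite index subgroup cannot be avoided.

\begin{theorem}\label{sharp}
  Let $n\geq2$.
  \begin{enumerate}
  \item[(a)] For $L=\{2\}$, there is a finite Artin graph of groups as
    in Theorem~\ref{main} such that each finite index subgroup of $G$
    that embeds in a right-angled Artin group has index divisible
    by~$n!$.
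  \item[(b)] If $L$ consists of even numbers, there is a finite Artin
    graph of groups as in Theorem~\ref{main} such that each subgroup of
    $G$ having a standard embedding in an Artin group with labels in
    $L\cup\{2,\infty\}$ has index at least $q^{\binom n2}$.
  \item[(c)] There is a right-angled Coxeter graph of groups, with one
    vertex and one edge, whose fundamental group embeds in no Coxeter
    group.
  \end{enumerate}
\end{theorem}

For right-angled Artin groups, on the other hand, the whole group embeds
once the label $3$ is allowed.

\begin{corollary}\label{braid}
  For each $n$ there is an $r$ such that the fundamental group $G$ of
  any right-angled Artin graph of groups with all $|S_v|\leq n$ embeds
  in the braid group $\Br_r$ and in $SL(r,\zz)$.
\end{corollary}

\begin{proof}
  Take $U=U(n,\{2\})$ and $K$ as in Theorem~\ref{main}, and let
  $d\leq n!$ be the index of $K$.  For some $k$ depending only on $n$,
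  the right-angled Artin group $A(U)$ embeds in $\Br_k$ \cite{kk} and in
  $GL(k,\zz)$ \cite{dj,hsuwise}.  The action on $G/K$ gives an embedding
  $G\to K^d\rtimes\Sym(d)$, so $G$ embeds in
  $GL(kd,\zz)\leq SL(kd+1,\zz)$.  The map $G\to\Sym(d)$ factors through
  the free group $\pi_1\Gamma$, and therefore lifts to $\Br_d$.  Hence
  $G$ embeds in $(\Br_k)^d\rtimes\Br_d$.  This group embeds in
  $\Br_{kd}$, by replacing each of $d$ strands with a cable of $k$
  strands.
\end{proof}

The group $G$ of Theorem~\ref{main} has the form
$A(X)\rtimes\pi_1\Gamma$ or $W(X)\rtimes\pi_1\Gamma$, for an Artin
system $X$ that is usually infinite.  The free group $\pi_1\Gamma$ can
be replaced by far more general groups.  Given a group acting on a
CAT(0) cube complex, call a subgroup {\sl convex-cocompact} if it acts
cocompactly on a non-empty invariant convex subcomplex.  We use
{\sl special} cube complexes in the sense of Haglund and Wise
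\cite{hw08}, with hyperplanes required to be two-sided.

\begin{theorem}\label{cubical}
  Let $H$ act properly and cocompactly on a CAT(0) cube complex $Y$, so
  that some finite index subgroup acts freely with special quotient.
  Let $H$ also act on an Artin system $(X,m)$, with finitely many orbits
  of elements and of pairs with finite label, and with each stabilizer
  $H_x$ convex-cocompact.  Then there is a finite Artin system $U$ such
  that $A(X)\rtimes H$ virtually embeds in $A(U)$ and $W(X)\rtimes H$
  virtually embeds in $W(U)$.

  Moreover, each clique of $U$ is obtained from a copy of a clique of
  $X$ by adjoining at most $\dim Y$ elements, all new labels being $2$.
  In particular, each label of $U$ is $2$, $\infty$ or a label of $X$,
  and $U$ has type FC if $X$ does.
\end{theorem}

Taking $Y$ to be a tree, we find that a finite Artin graph of groups of
type FC virtually embeds in an Artin group of type FC.  Some hypothesis
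on the stabilizers is needed, beyond finite generation.  For let $M$ be
Mihailova's finitely generated subgroup of $H=F_2\times F_2$ with
unsolvable membership problem, and let $X=H/M$ have all labels $\infty$.
Then $A(X)\rtimes H$ has unsolvable word problem, so it does not
virtually embed in a right-angled Artin group.

Our last result concerns the {\sl virtual Artin group} $VA(S,m)$ of
Bellingeri, Paris and Thiel, which generalizes the virtual braid group.
We need only the following description \cite[Sec.\ 2]{bpt}.  Let $\Phi$
be the root system of $W(S)$, with simple roots $\alpha_s$.  Put
$\mhat(w\alpha_s,w\alpha_t)=m(s,t)$ for $w\in W(S)$, and give all other
pairs of roots the label $\infty$.  Then
\begin{equation}\label{eq:va}
  VA(S,m)\cong A(\Phi,\mhat)\rtimes W(S).
\end{equation}

\begin{theorem}\label{virtual}
  For each finite Artin system $(S,m)$, the group $VA(S,m)$ virtually
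  embeds in $A(U)$ for some finite Artin system $U$, each of whose
  labels is $2$, $\infty$ or a label of $S$.
\end{theorem}

\begin{remark}\rm
  For finite graphs of right-angled Artin groups, the existence of a
  virtual embedding also follows from the criterion for graphs of
  special cube complexes recorded in \cite[Thm.\ 5.8]{aw}.  Related
  right-angled results appear in \cite{genevois,tsipa}.  For
  right-angled $X$, the groups in Theorem~\ref{cubical} are graph-wreath
  products \cite{km}, whose residual finiteness is studied in
  \cite{needham}.  When $W(S)$ is finite, Theorem~\ref{virtual} is
  immediate from \eqref{eq:va}, as was observed in \cite{bpt}.
\end{remark}

\section{Proofs}

All of our embeddings come from one lemma.  It develops the idea, taken
from \cite{hl}, of turning stable letters into new generators that
commute with some of the old ones.

Let $\Theta$ be a finite simplicial graph, which we identify with its
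vertex set.  Let $(\Omega,\barm)$ be a finite Artin system, and suppose
that a subset $I(\omega)\subseteq\Theta$ is given for each
$\omega\in\Omega$.  Define an Artin system on
\begin{equation}\label{eq:U}
  U=\Omega\sqcup(\Theta\times\{1,2,3\})
\end{equation}
as follows.  Pairs in $\Omega$ keep their labels.  The pair
$(\vartheta,i),(\vartheta',j)$ has label $2$ if $\vartheta$ and
$\vartheta'$ are adjacent, and the pair $\omega,(\vartheta,i)$ has label
$2$ if $\vartheta\in I(\omega)$.  All other labels are $\infty$.

Let $B$ be a graph product over $\Theta$ of countable (possibly trivial)
free groups.  Write $B_I$ for the subgroup generated by the factors
indexed by $I\subseteq\Theta$, and put $B_\omega=B_{I(\omega)}$.

\begin{lemma}\label{cosets}
  Let $N\leq B$ act on an Artin system $(X,m)$, and let $x\mapsto\bar x$
  be an $N$-invariant map $X\to\Omega$.  Suppose that each $x\in X$ is
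  assigned a left coset $C_x$ of $B_{\bar x}$, that $C_{gx}=gC_x$ for
  $g\in N$, and that for all $x\neq y$:
  \begin{enumerate}
  \item[(i)] if $C_x$ meets $C_y$, then $\bar x\neq\bar y$ and
    $m(x,y)=\barm(\bar x,\bar y)$;
  \item[(ii)] if $m(x,y)<\infty$, then $C_x$ meets $C_y$.
  \end{enumerate}
  Then $A(X)\rtimes N$ embeds in $A(U)$ and $W(X)\rtimes N$ embeds in
  $W(U)$.  Each pair in $X$ with finite label is sent to a conjugate of
  a pair in $\Omega$.
\end{lemma}

\begin{proof}
  Let $B'$ be the Artin (resp.\ Coxeter) group on
  $\Theta\times\{1,2,3\}$.  It is the graph product over $\Theta$ of
  copies of $\zz*\zz*\zz$ (resp.\ $\zz/2*\zz/2*\zz/2$), and each of
  these contains every countable free group.  By the normal form theorem
  for graph products \cite{green}, we may embed $B$ in $B'$ factor by
  factor.  Let $r_I:B'\to B'_I$ be the retraction killing the factors
  outside $I$.  It maps $B$ onto $B_I$.  If $g=ab$ with $a\in B'_I$ and
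  $b\in B'_J$, then $r_I(g)=a\,r_{I\cap J}(b)$ and
  $r_J(g)=r_{I\cap J}(a)\,b$, so
  \[
    g=r_I(g)\,r_{I\cap J}(g)^{-1}\,r_J(g).
  \]
  Hence $B\cap B'_IB'_J=B_IB_J$.  Thus replacing each coset
  $gB_{\bar x}$ by $gB'_{\bar x}$ does not change which cosets meet, and
  we may assume that $B=B'$.  The rest of the proof is the same in both
  cases, and we write it for Artin groups.

  Let $\widehat X$ be the set of pairs $(\omega,C)$ with
  $\omega\in\Omega$ and $C\in B/B_\omega$.  Give
  $(\omega,C),(\omega',C')$ the label $\barm(\omega,\omega')$ if
  $\omega\neq\omega'$ and $C$ meets $C'$, and the label $\infty$
  otherwise.  Then $B$ acts on $\widehat X$.  The identity of $B$ and
  the assignment $\omega\mapsto(\omega,B_\omega)$ define a homomorphism
  \[
    A(U)\longrightarrow A(\widehat X)\rtimes B.
  \]
  It has an inverse, given by the identity of $B$ and
  $(\omega,gB_\omega)\mapsto g\omega g^{-1}$.  Indeed, this assignment
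  is well defined because $B_\omega$ commutes with $\omega$, and it is
  $B$-equivariant.  It respects the relation between $(\omega,C)$ and
  $(\omega',C')$ because we may use the same $g\in C\cap C'$ for both.

  By (i) and (ii), the $N$-equivariant map $x\mapsto(\bar x,C_x)$ is a
  label-preserving injection $X\to\widehat X$.  So $A(X)$ embeds in
  $A(\widehat X)$, and $A(X)\rtimes N$ embeds in
  $A(\widehat X)\rtimes B$.  The last assertion follows from (ii).
\end{proof}

Now consider an Artin or Coxeter graph of groups over $\Gamma$, with
fundamental group $G$.  Let $F=\pi_1\Gamma$, let $T$ be the universal
cover of $\Gamma$, with base vertex $v_0$, and pull the systems $S_v$
and the maps $\phi_e$ back to $T$.  Form the graph with vertex set
$\bigsqcup_{v\in T}S_v$ and with an edge from $s$ to $\phi_e(s)$
whenever the latter is defined.  Let $X$ be its set of components.  The
projection of this graph to $T$ is locally injective, so each $x\in X$
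maps isomorphically onto a subtree $T_x$.  We may therefore regard each
$S_v$ as a subset of $X$.  The domain and range of $\phi_e$ become a
single subset $S_e$, and $T_x$ consists of the vertices and edges whose
subsets contain $x$.

If $x\neq y$ both lie in some $S_v$, put $m(x,y)=m_v(x,y)$.  This is
independent of $v$, because $T_x\cap T_y$ is connected and the $\phi_e$
preserve labels.  Otherwise put $m(x,y)=\infty$.  The kernel of $G\to F$
is the fundamental group of the tree of groups over $T$, and the usual
presentation of this group is that of $A(X)$ (resp.\ $W(X)$).  The
stable letters generate a complement, which acts by deck
transformations.  Thus
\begin{equation}\label{eq:split}
  G=A(X)\rtimes F\qquad(\text{resp.\ }G=W(X)\rtimes F).
\end{equation}
If $\Gamma$ is finite then $F_x$ acts cocompactly on $T_x$, so
Theorem~\ref{cubical} applies with $Y=T$.  By the Helly property for
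subtrees, each finite clique of $X$ lies in some $S_v$.  This justifies
the assertion about type FC made after that theorem.

The next construction adapts the proof by Hubi\v cka, Kone\v cn\'y and
Ne\v set\v ril \cite[Sec.\ 3]{hkn} of Hrushovski's theorem on extending
partial automorphisms of graphs \cite{hrushovski}.  Write
$[n]=\{1,\ldots,n\}$.  For an abelian group $\Lambda$, let
\[
  \Omega(\Lambda)=\{(i,f): i\in[n],\ f:[n]\setminus\{i\}\to\Lambda\},
\]
and for $i\neq j$ put $\langle(i,f),(j,f')\rangle=f(j)+f'(i)$.  Let
$D(\Lambda)\cong\Lambda^{\binom n2}$ be the group of $\Lambda$-valued
functions $a$ on ordered pairs of distinct elements of $[n]$ such that
$a(j,i)=-a(i,j)$.  The group $Q(\Lambda)=D(\Lambda)\rtimes\Sym(n)$ acts
on $\Omega(\Lambda)$, preserving the pairing, by
\[
  a\cdot(i,f)=(i,f+a(i,-)),\qquad \pi\cdot(i,f)=(\pi(i),f\circ\pi^{-1}).
\]

\begin{lemma}\label{charts}
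  Assume the hypotheses of Theorem~\ref{main}, and let
  $\kappa:L\cup\{\infty\}\to\Lambda$ be any function.  There are a
  homomorphism $\theta:F\to Q(\Lambda)$ and a $\theta$-equivariant map
  $\psi:X\to\Omega(\Lambda)$ such that, whenever $x\neq y$ lie in a
  common $S_v$, the points $\psi(x)$ and $\psi(y)$ have different first
  coordinates and $\langle\psi(x),\psi(y)\rangle=\kappa(m(x,y))$.
\end{lemma}

\begin{proof}
  Let $S$ be a subset of a vertex system.  Call a map
  $S\to\Omega(\Lambda)$ a {\sl chart} if every pair in $S$ satisfies the
  two conditions in the statement.  Charts exist: choose distinct first
  coordinates, and note that the equations for different pairs involve
  disjoint sets of unknowns.

  We claim that $Q(\Lambda)$ is transitive on the charts of $S$.  After
  applying a permutation, we may write two given charts as
  $s\mapsto(i_s,f_s)$ and $s\mapsto(i_s,f'_s)$.  Set
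  $a(i_s,j)=f'_s(j)-f_s(j)$.  The two charts give the same pairings, so
  $a(i_s,i_t)=-a(i_t,i_s)$.  Hence $a$ extends to an element of
  $D(\Lambda)$, and this element carries the first chart to the second.

  Choose a chart $\psi_v$ of $S_v$ for each vertex $v$ of $\Gamma$.  By
  the claim, for each edge $e$ from $v$ to $w$ there is
  $g_e\in Q(\Lambda)$ with $\psi_v=g_e\psi_w\phi_e$ on the domain of
  $\phi_e$.  Pull these choices back to $T$.  For a vertex $v$ of $T$,
  let $g(v)$ be the product of the elements $g_e^{\pm1}$ along the path
  from $v_0$ to $v$.  The charts $g(v)\psi_v$ agree across each edge, so
  they define a map $\psi$ on $X$.  Finally, put
  $\theta(\gamma)=g(\gamma v_0)$ for $\gamma\in F$.  Then
  $g(\gamma v)=\theta(\gamma)g(v)$, so $\theta$ is a homomorphism and
  $\psi$ is equivariant.
\end{proof}

\begin{proof}[ of Theorem \ref{main}]
  Take $\Lambda=\zz/q\times\zz$.  Let $\kappa$ map $L$ bijectively to
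  $\zz/q\times\{0\}$, and let $\kappa(\infty)=(0,1)$.  Apply
  Lemma~\ref{charts}, and write $\psi(x)=(i_x,f_x,z_x)$, where $f_x$
  takes values in $\zz/q$ and $z_x$ takes values in $\zz$.  Put
  $\Omega=\Omega(\zz/q)$ and $\bar x=(i_x,f_x)$.  If
  $\omega,\omega'\in\Omega$ have different first coordinates, define
  $\barm(\omega,\omega')\in L$ by
  $\kappa(\barm(\omega,\omega'))=(\langle\omega,\omega'\rangle,0)$.
  Give the other pairs in $\Omega$ the label $\infty$.

  Let $N$ be the kernel of the composite $F\to Q(\Lambda)\to Q(\zz/q)$,
  and let $K$ be its preimage in $G$.  The index of $K$ divides
  $|Q(\zz/q)|=n!\,q^{\binom n2}$.  The map $x\mapsto\bar x$ is
  $N$-invariant, and $\theta(N)\leq D(\zz)$.

  Define the {\sl type} of an edge $e$ of $T$ to be
  $\{\bar x:x\in S_e\}\subseteq\Omega$.  It depends only on the image of
  $e$ in $N\backslash T$.  Let $P$ be the free group on the edges of
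  $N\backslash T$, and let $P_\omega$ be generated by the edges whose
  type contains $\omega$.  The group $D(\zz)$ has a basis indexed by the
  2-element subsets of $[n]$.  Let $D_i$ be spanned by the basis
  elements whose index does not contain $i$.  Put
  \[
    B=P\times D(\zz),\qquad
    B_\omega=P_\omega\times D_i\quad\text{for }\omega=(i,f).
  \]
  Group the generators of $P$ by type.  Then $B$ is a graph product of
  countable free groups, with one factor for each subset of $\Omega$ and
  one for each 2-element subset of $[n]$, and each $B_\omega$ is
  generated by a set $I(\omega)$ of factors.  The graph $\Theta$, the
  sets $I(\omega)$ and the system $(\Omega,\barm)$ depend only on $n$
  and $L$.  Hence so does the system $U$ of \eqref{eq:U}.

  For a vertex $v$ of $T$, let $\lambda(v)\in P$ be the word read along
  the path from $v_0$ to $v$.  Geodesics in $T$ read reduced words.  So
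  $\rho(g)=\lambda(gv_0)$ defines an injective homomorphism $N\to P$,
  and $\lambda(gv)=\rho(g)\lambda(v)$.  Embed $N$ in $B$ by
  $(\rho,\theta)$.  For $x\in X$, put $C_x=C'_x\times C''_x$, where
  \begin{align*}
    C'_x&=\lambda(v)P_{\bar x}\quad\text{for any vertex $v$ of $T_x$},\\
    C''_x&=\{a\in D(\zz):a(i_x,j)=z_x(j)\text{ for all }j\neq i_x\}.
  \end{align*}
  The first coset is independent of $v$, since the type of each edge of
  $T_x$ contains $\bar x$.  Thus $C_x$ is a coset of $B_{\bar x}$, and
  $C_{gx}=gC_x$ for $g\in N$.

  We claim that $C'_x$ meets $C'_y$ if and only if $T_x$ meets $T_y$.
  A common vertex $v$ gives the common element $\lambda(v)$.
  Conversely, suppose that the cosets meet, and choose $v\in T_x$ and
  $w\in T_y$.  Then $\lambda(v)^{-1}\lambda(w)\in P_{\bar x}P_{\bar y}$.
  So the geodesic from $v$ to $w$ consists of edges whose types contain
  $\bar x$, followed by edges whose types contain $\bar y$.  If an edge
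  has an endpoint $u\in T_x$ and its type contains $\bar x$, then it
  lies in $T_x$, since $x$ is the only element of $S_u$ mapping to
  $\bar x$.  Hence the first part of the geodesic lies in $T_x$, and
  likewise the second part lies in $T_y$.  This proves the claim.

  If $x\neq y$ and $T_x$ meets $T_y$, then $i_x\neq i_y$.  In that case
  $C''_x$ meets $C''_y$ if and only if $z_x(i_y)+z_y(i_x)=0$, and by the
  choice of $\kappa$ this happens if and only if $m(x,y)<\infty$.
  Altogether, for $x\neq y$, the cosets $C_x$ and $C_y$ meet precisely
  when $m(x,y)<\infty$.  When they do, $\bar x\neq\bar y$ and
  $\barm(\bar x,\bar y)=m(x,y)$.  By \eqref{eq:split} and
  Lemma~\ref{cosets}, $K$ has a standard embedding in $A(U)$ (resp.\
  $W(U)$).
\end{proof}

\begin{proof}[ of Theorem \ref{sharp}]
  (a) Take one vertex, carrying $n$ generators with all labels $\infty$,
  and take loops carrying permutations that generate $\Sym(n)$.  Then
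  $G=F_n\rtimes F$, and there is a surjection
  $p:G\to\overline G=F_n\rtimes\Sym(n)$ whose kernel centralizes $F_n$.
  Let $K$ be a finite index subgroup of $G$ that embeds in a
  right-angled Artin group.  Such groups are residually torsion-free
  nilpotent \cite{dk}, so roots in $K$ are unique.

  Suppose that $g\in K$ and $p(g)^k=1$, where $k\geq1$.  For
  $a\in K\cap F_n$ we have $(aga^{-1})^k=g^k$, so $a$ commutes with $g$.
  Every element of $F_n$ has a positive power in $K$, and roots in $F_n$
  are unique, so $g$ centralizes $F_n$.  As $n\geq2$, the conjugation
  action of $\overline G$ on $F_n$ is faithful, and so $p(g)=1$.  Thus
  $p(K)$ is torsion-free, and $\Sym(n)$ acts freely on
  $\overline G/p(K)$.  So $n!$ divides $[\overline G:p(K)]$, which
  divides $[G:K]$.

  (b) Let the vertices of $\Gamma$ be the $q^{\binom n2}$ Artin systems
  on $[n]$ with all labels in $L$.  For each $i$, join any two systems
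  that agree on $[n]\setminus\{i\}$ by an {\sl $i$-edge}, carrying the
  identity map of $[n]\setminus\{i\}$.  This graph is connected.
  Suppose that $K=A(X)\rtimes N$ has finite index $d$ and has a standard
  embedding in $A(S^+)$, where all finite labels of $S^+$ are even.  The
  abelianization of $A(S^+)$ has basis $S^+$.  So each $x\in X$ is sent
  to a conjugate of a unique $\bar x\in S^+$, and $x\mapsto\bar x$ is
  $N$-invariant.  If $x\neq y$ lie in a common $S_v$, then
  $\bar x,\bar y$ have label $m(x,y)$.  This is because the label of a
  pair is the least length of an Artin relation that it satisfies, as
  one sees in the Coxeter quotient.

  Each vertex of $T$ thus gives an $n$-tuple of elements of $S^+$, from
  which its labelling can be recovered.  The set $\Psi$ of these tuples
  has at most $dq^{\binom n2}$ elements, this being the number of
  vertices of $N\backslash T$.  A vertex and its neighbours along
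  $i$-edges give $q^{n-1}$ distinct tuples that agree outside the $i$th
  place.  Now a non-empty set of $n$-tuples that meets each coordinate
  line either not at all or in at least $r$ points has at least $r^n$
  elements, by induction on $n$.  So $|\Psi|\geq q^{n(n-1)}$, and
  $d\geq q^{\binom n2}$.

  (c) Let $G=(V_1\times V_2)\rtimes\langle t\rangle$, where
  $V_1$ and $V_2$ are copies of $\zz/2*\zz/2*\zz/2$ and $t$ interchanges
  them.  Write $\Pc(H)$ for the smallest parabolic subgroup containing a
  subgroup $H$ of a Coxeter group.  Suppose that $G$ lies in a Coxeter
  group $W$.  We may assume that $W$ has finite rank and that
  $\Pc(G)=W$.  Choose an irreducible factor $W_0$ of $W$ in which the
  image of $V_1$ is not virtually abelian, and denote images in $W_0$ by
  bars.  Then $W_0$ is neither finite nor affine, and
  $\Pc(\overline G)=W_0$.

  If $\Pc(H)=W_0$ and $H'$ is an infinite normal subgroup of $H$, then
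  $\Pc(H')=W_0$.  Indeed, $H$ normalizes the product $R$ of the infinite
  irreducible factors of $\Pc(H')$.  The normalizer of $R$ is a
  parabolic subgroup, of which $R$ is a product of irreducible factors
  \cite[Lem.\ 2.1]{cm}.  This normalizer must be $W_0$, and so $R=W_0$.
  Applying this observation twice, to
  $\overline V_1\trianglelefteq\overline V_1\overline V_2
  \trianglelefteq\overline G$, gives $\Pc(\overline V_1)=W_0$.

  By \cite[Cor.\ 2.17]{cm}, there is $h\in\overline V_1$ such that
  $\Pc(h)$ has finite index in $\Pc(\overline V_1)$.  Proper parabolic
  subgroups of an infinite irreducible Coxeter group have infinite index
  \cite{deodhar}, so $\Pc(h)=W_0$.  In an irreducible Coxeter group that
  is neither finite nor affine, such an element has virtually cyclic
  centralizer \cite[Cor.\ 6.3.10]{krammer}.  But the centralizer of $h$
  contains $\overline V_2$, which is conjugate to $\overline V_1$.  This
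  is a contradiction.
\end{proof}

The remaining proofs use some standard facts about a CAT(0) cube complex
$Y$; see \cite{hw08}.  Finitely many convex subcomplexes that meet
pairwise have a common vertex (the {\sl Helly property}).  Hyperplane
carriers are convex, and so is the {\sl thickening} of a convex
subcomplex, that is, the union of the closed cubes meeting it.  If an
edge has an endpoint in a convex subcomplex, and its dual hyperplane
crosses that subcomplex, then the edge lies in the subcomplex.

Suppose that $N$ acts freely on $Y$ with special quotient.  Let $\Theta$
be the graph whose vertices are the $N$-orbits of hyperplanes, two being
adjacent if they have crossing representatives, and let $B$ be the
right-angled Artin group of $\Theta$.  By \cite[Thm.\ 4.2]{hw08}, $N$
embeds in $B$, and $Y$ embeds equivariantly as a convex subcomplex of
the universal cover of the Salvetti complex of $B$.  We call this the
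{\sl Haglund--Wise embedding}.  The 1-skeleton of the cover is the Cayley
graph of $B$, each edge of $Y$ is labelled by the orbit of its dual
hyperplane, and each coset $gB_I$ spans a convex subcomplex.

Now assume the hypotheses of Theorem~\ref{cubical}.  They pass to finite
index subgroups, so we may suppose that $H$ acts freely with special
quotient.  Choose non-empty convex subcomplexes $Y_x$, for $x\in X$, such
that $Y_{gx}=gY_x$ and $H_x$ acts cocompactly on $Y_x$.  There are
finitely many orbits of pairs with finite label.  So, after thickening
all the $Y_x$ a fixed number of times, $Y_x$ meets $Y_y$ whenever
$m(x,y)<\infty$.  Let $\hyp$ be the set of hyperplanes of $Y$, let $Y_h$
be the carrier of $h\in\hyp$, and put $Z=X\sqcup\hyp$.

Call a non-empty subset $z\subseteq Z$ a {\sl simplex} if
$Y_z=\bigcap_{x\in z}Y_x$ is non-empty, and identify elements of $Z$ with
singletons.  Two simplices {\sl touch} if their union is a simplex.  They
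{\sl touch modulo} a subgroup $N$ if one touches an $N$-translate of the
other.  The pairs $(x,v)$, with $x\in Z$ and $v$ a vertex of $Y_x$, fall
into finitely many $H$-orbits.  As $H$ acts freely, each vertex lies in
only finitely many $Y_x$.  It follows that simplices have bounded size,
that each $H_z$ acts cocompactly on $Y_z$, and that there are finitely
many orbits of touching pairs of simplices.

We use the fact that a product of at most three convex-cocompact
subgroups of $H$ is closed in the profinite topology.  This is due to
Reyes \cite[Thm.\ A.1]{reyes} for two subgroups and to Shepherd
\cite{shepherd} for three.  Part (a) of the next lemma is a familiar use
of double coset separability, as in \cite{hw08,shepherd}.  Part (b) is an
analogue of the theorem of Hodkinson and Otto on cliques in Hrushovski
extensions \cite{ho}.

\begin{lemma}\label{deep}
  Let $N$ be a finite index normal subgroup of $H$, and let $k\geq3$.
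  There is a finite index normal subgroup $N'$ of $H$, contained in $N$,
  such that:
  \begin{enumerate}
  \item[(a)] if a simplex $z$ touches both $w$ and $aw$, where
    $a\in N'$, then $(z,w)$ and $(z,aw)$ lie in the same $N$-orbit;
  \item[(b)] if simplices $z_1,\ldots,z_k$ (not necessarily distinct)
    touch pairwise modulo $N'$, then $g_1z_1\cup\cdots\cup g_kz_k$ is a
    simplex for some $g_1,\ldots,g_k\in N$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Both properties persist when $N'$ is made smaller, so we may treat
  them separately.  Let $P(z,w)$ be the set of $g\in N$ such that $z$
  touches $gw$.  It is a finite union of double cosets $N_zgN_w$.

  For (a), suppose that $z$ touches $w$.  The set
  $P(z,w)\setminus N_zN_w$ is closed and does not contain $1$, so we can
  choose $N'$ disjoint from it.  Do this for one pair from each of the
  finitely many $N$-orbits of touching pairs.  By normality it then
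  holds for all touching pairs.  The element $a$ in (a) is now of the
  form $bc$, with $b\in N_z$ and $c\in N_w$, and $(z,aw)=b(z,w)$.

  Next we prove (b) for $k=3$.  Fix representatives for the finitely
  many $N$-orbits of simplices.  Consider a triple $z_1,z_2,z_3$ of
  representatives for which the conclusion of (b) fails, and put
  \[
    \Pi=P(z_1,z_2)P(z_2,z_3)P(z_3,z_1).
  \]
  Then $1\notin\Pi$.  For if $1=abc$ were such a product, then $z_1$,
  $az_2$ and $abz_3$ would touch pairwise, and their union would be a
  simplex by the Helly property.  The set $\Pi$ is a finite union of sets
  $N_{z_1}aN_{z_2}bN_{z_3}cN_{z_1}$.  Each element of such a set is
  conjugate to an element of its closed subset
  $N_{z_1}aN_{z_2}bN_{z_3}c$.  So we can choose a normal subgroup $N'$
  disjoint from $\Pi$, for each of these finitely many triples.  Suppose
  that some $N$-translates $g_iz_i$ of such a triple touched pairwise
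  modulo $N'$.  Say $g_iz_i$ touches $a_ig_{i+1}z_{i+1}$, where
  $a_i\in N'$ and indices are read modulo $3$.  Then
  $g_i^{-1}a_ig_{i+1}\in P(z_i,z_{i+1})$, so
  $g_1^{-1}a_1a_2a_3g_1\in N'\cap\Pi$, a contradiction.

  Finally, suppose that (b) is known for $k$ and for every $N$.  Choose
  $N\geq N_1\geq N_2\geq N'$ so that $N_1$ satisfies (b) for $(N,k)$,
  $N_2$ satisfies (a) for $N_1$, and $N'$ satisfies (b) for $(N_2,3)$.
  Let $z_1,\ldots,z_{k+1}$ touch pairwise modulo $N'$.  Translating
  $z_{k+1}$ by an element of $N'$, we may assume that
  $w=z_k\cup z_{k+1}$ is a simplex.  For each $i<k$ there are
  $a,b\in N_2$ such that $az_i\cup z_k\cup bz_{k+1}$ is a simplex.  By
  (a), some $c\in N_1$ carries $(z_k,bz_{k+1})$ to $(z_k,z_{k+1})$, and
  then $caz_i$ touches $w$.  Thus $z_1,\ldots,z_{k-1},w$ touch pairwise
  modulo $N_1$, and the choice of $N_1$ gives (b) for $k+1$.
\end{proof}

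\begin{proof}[ of Theorem \ref{cubical}]
  Extend $m$ to $Z$ as follows.  Two hyperplanes have label $2$ if they
  cross, and $h\in\hyp$ and $x\in X$ have label $2$ if $h$ crosses $Y_x$.
  All other new labels are $\infty$.  This labelling is $H$-invariant,
  and pairs with finite label touch.

  Let $k\geq3$ exceed the size of every simplex.  Choose $N_0$ satisfying
  Lemma~\ref{deep}(a) for $H$, and then $N\leq N_0$ satisfying
  Lemma~\ref{deep}(b) for $(N_0,k)$.  By (a), the $H$-orbit of a touching
  pair $(x,y)$ of elements of $Z$ is determined by the $N_0$-orbits of
  $x$ and $y$.  Since $(x,x)$ is a touching pair, we obtain:
  \begin{itemize}
  \item[$(*)$] distinct touching elements of $Z$ lie in different
    $N_0$-orbits, and their label depends only on these two orbits.
  \end{itemize}
  We can therefore define a labelling $\barm$ on $N\backslash Z$, giving
  two orbits the label of any touching representatives, or $\infty$ if
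  there are none.

  Take the Haglund--Wise embedding for $N$, so that
  $\Theta=N\backslash\hyp$.  Put $\Omega=N\backslash X$, let $\bar x$ be
  the orbit of $x$, and let $I(\bar x)$ consist of the orbits of the
  hyperplanes crossing $Y_x$.  The vertices of $Y_x$ lie in a single
  coset $C_x$ of $B_{\bar x}$, and $C_{gx}=gC_x$ for $g\in N$.

  We claim that every vertex of $Y$ in $C_x$ belongs to $Y_x$.  These
  vertices span a convex, hence connected, subcomplex.  So it is enough
  to consider an edge of this subcomplex with one endpoint in $Y_x$.  Its
  dual hyperplane $h$ touches $x$, and some $N$-translate of $h$ crosses
  $Y_x$.  By $(*)$, $h$ itself crosses $Y_x$, so the edge lies in $Y_x$.
  This proves the claim.  Applying the Helly property to $C_x$, $C_y$ and
  $Y$, we see that $C_x$ meets $C_y$ if and only if $x$ touches $y$.
  Condition (ii) of Lemma~\ref{cosets} is now clear, and (i) follows from
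  $(*)$.  This gives the two embeddings.

  A clique of $U$ meets each set $\{\vartheta\}\times\{1,2,3\}$ at most
  once, so it is isomorphic to a clique of $N\backslash Z$.  Consider a
  clique of $N\backslash Z$ with at most $k$ elements.  Its
  representatives touch pairwise modulo $N$, so suitable
  $N_0$-translates of them form a simplex.  By $(*)$, these translates
  are distinct and have the same labels as the given clique.  In
  particular, no clique of $N\backslash Z$ has $k$ elements, so the
  argument applies to every clique.  Finally, a clique of $Z$ consists of
  a clique of $X$ and some pairwise crossing hyperplanes.  There are at
  most $\dim Y$ of these, and every label involving one of them is $2$.
\end{proof}

Theorem~\ref{virtual} is not a special case of Theorem~\ref{cubical},
because a Coxeter group need not act cocompactly on its Niblo--Reeves
cube complex.  We replace Lemma~\ref{deep} by a direct argument.  Let $S$
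be finite, let $W=W(S)$, and write $r_\beta$ for the reflection in
$\beta\in\Phi$.  Say that $\beta$ and $\gamma$ {\sl cross} if $r_\beta$
and $r_\gamma$ are distinct and generate a finite group.  Pairs with
finite label $\mhat$ cross, although the converse may fail.

\begin{lemma}\label{roots}
  There is a finite index normal subgroup $N$ of $W$ such that, if
  $a\in N$ and $\beta$ crosses both $\gamma$ and $a\gamma$, then
  $\mhat(\beta,\gamma)=\mhat(\beta,a\gamma)$.
\end{lemma}

\begin{proof}
  Every finite subgroup of $W$ is conjugate into a finite standard
  parabolic subgroup.  In a finite Coxeter group, the pointwise
  stabilizer of the intersection of two reflecting hyperplanes is a
  parabolic subgroup of rank two \cite{bourbaki}.  So $W$ carries each
  crossing pair into the root system $\Phi_{st}$ of some
  $\langle s,t\rangle$ with $m(s,t)<\infty$.

  Normalize the invariant bilinear form so that
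  $\alpha_s\cdot\alpha_s=2$ and
  $\alpha_s\cdot\alpha_t=-2\cos(\pi/m(s,t))$.  The ring $R$ generated by
  these algebraic integers is a free abelian group of finite rank, and
  $W$ acts on $R^S$.  The form takes only finitely many values on
  crossing pairs.  Choose an integer $\ell\geq1$ such that these values
  remain distinct in $R/\ell R$.

  For each finite label $m(s,t)$ and each divisor $d\geq2$ of it,
  replacing that one label by $d$ gives a quotient Coxeter group of $W$.
  Coxeter groups are residually finite, so this group has a finite
  quotient $Q_{s,t,d}$ into which $S$ injects.  Let $N$ consist of the
  elements of $W$ that act trivially on $(R/\ell R)^S$ and have trivial
  image in every $Q_{s,t,d}$.

  By symmetry, it is enough to show that
  $\mhat(\beta,a\gamma)=k<\infty$ implies $\mhat(\beta,\gamma)=k$.  As
  $N$ is normal, we may assume that $\beta,\gamma\in\Phi_{st}$.  The
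  choice of $\ell$ gives
  $\beta\cdot\gamma=\beta\cdot a\gamma=-2\cos(\pi/k)$.  So the angle
  between $\beta$ and $\gamma$ is $\pi-\pi/k$.  It follows that
  $m(s,t)=dk$ for some integer $d$, and that
  $r_\beta r_\gamma=(st)^{\pm d}$.  If $d\geq2$, then $r_\beta r_\gamma$
  has trivial image in $Q_{s,t,d}$, and hence so does
  $r_\beta r_{a\gamma}$.  This is impossible, since $r_\beta r_{a\gamma}$
  is conjugate to a product of two distinct elements of $S$.  Thus $d=1$.
  Then $\{\beta,\gamma\}$ is a simple system for $\Phi_{st}$, so it is a
  translate of $\{\alpha_s,\alpha_t\}$, and $\mhat(\beta,\gamma)=k$.
\end{proof}

\begin{proof}[ of Theorem \ref{virtual}]
  Let $Y$ be the Niblo--Reeves CAT(0) cube complex of $W$ \cite{nr}.  Its
  half-spaces correspond equivariantly to the roots.  Write $h_\beta$ for
  the hyperplane bounding $\beta$.  Then $h_\beta$ crosses $h_\gamma$ if
  and only if $\beta$ crosses $\gamma$.  By \cite{hw10}, some finite index
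  subgroup of $W$ acts freely on $Y$ with special quotient.  Shrinking the
  normal subgroup $N$ of Lemma~\ref{roots}, we may assume that $N$ does.
  Take the Haglund--Wise embedding for $N$.  There are finitely many
  $N$-orbits of roots, so $\Theta$ and $\Omega=N\backslash\Phi$ are
  finite.  Give two distinct elements of $\Omega$ the label $\mhat$ of any
  crossing representatives, or $\infty$ if there are none.  This labelling
  $\barm$ is well defined by Lemma~\ref{roots}.

  Let $I(\bar\beta)$ be the set of neighbours in $\Theta$ of the orbit of
  $h_\beta$.  An edge of $Y$ leaving the half-space $\beta$ runs from some
  $g\in B$ to $gt_\beta$, where $t_\beta$ is a generator of $B$ or the
  inverse of one.  Put $C_\beta=gB_{\bar\beta}$.  The oriented edges
  parallel to this one in the Salvetti cover are exactly the edges from
  $c$ to $ct_\beta$, for $c\in C_\beta$.  Hence $C_\beta$ and $t_\beta$
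  are independent of the chosen edge, $t_\beta$ depends only on
  $\bar\beta$, and $C_{a\beta}=aC_\beta$ for $a\in N$.  Also, if
  $c\in C_\beta$ lies in $Y$, then by convexity the edge from $c$ to
  $ct_\beta$ lies in $Y$ and leaves $\beta$.

  We check the conditions of Lemma~\ref{cosets}.  If
  $\mhat(\beta,\gamma)<\infty$, then $h_\beta$ and $h_\gamma$ cross in
  some square.  The corner of this square that lies in both half-spaces
  belongs to $C_\beta\cap C_\gamma$.  This proves (ii).

  For (i), let $\beta\neq\gamma$, and suppose that $C_\beta$ meets
  $C_\gamma$.  By the Helly property they have a common element $c$ in
  $Y$.  An oriented edge leaves just one half-space, so
  $t_\beta\neq t_\gamma$, and hence $\bar\beta\neq\bar\gamma$.  If
  $\barm(\bar\beta,\bar\gamma)<\infty$, then the orbits of $h_\beta$ and
  $h_\gamma$ are adjacent in $\Theta$.  The two edges at $c$ then span a
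  square, which lies in $Y$ by convexity.  So $\beta$ and $\gamma$ cross
  as soon as either $\barm(\bar\beta,\bar\gamma)$ or
  $\mhat(\beta,\gamma)$ is finite, and in that case the two labels agree
  by definition.  This proves (i).  Thus the finite index subgroup
  $A(\Phi,\mhat)\rtimes N$ of the group \eqref{eq:va} embeds in $A(U)$.
\end{proof}

\section{Open questions}

If no restriction is placed on the labels of the target, does the
fundamental group of every finite Artin graph of groups itself embed in
an Artin group?  The Coxeter analogue is false by
Theorem~\ref{sharp}(c).  The proof of Corollary~\ref{braid} gives a
positive answer whenever the subgroup $K$ of Theorem~\ref{main} embeds in
a braid group, but we have not settled the general case.

We also do not know the best possible index in Theorem~\ref{main} when
$q\geq2$.  Theorem~\ref{sharp}(b) leaves a factor of $n!$ undecided, and
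it applies only to standard embeddings.

\end{document}
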